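\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\Bt}{\mathcal{B}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\s}{\sigma}

\title{A short proof of the $M$-determination theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The finite determinacy theorem of Mather and Tougeron \cite{Mather,Tougeron}
and Siegel's linearisation theorem \cite{Siegel} have a common form. A group
acts on an affine space $a+M$, the linearised equation at $a$ can be solved,
and one concludes that $a+M$ is a single orbit. Garay's $M$-determination
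theorem \cite[\S3.2]{G1} establishes this implication in scaled vector
spaces, where solving the linearised equation may involve small denominators.
This article gives a shorter proof of it.

The implicit function theorems of Sergeraert and Zehnder
\cite{Sergeraert,Zehnder} require the linearised equation to be solved, at
least approximately, at all points near $a$. Kolmogorov's algorithm
\cite{Kolmogorov} needs it only at $a$, and F\'ejoz and Garay used this to
prove a local homogeneity theorem \cite{FG}. The global theorem is treated in
\cite{G1} and again in \cite[Th\'eor\`eme~3.1]{G2}, the work closest to ours.
Both arguments have three parts. The order of vanishing of the corrections is
raised; a quadratic estimate of the remainder is iterated; and a separate
theorem on infinite products of exponentials (see also \cite{G3}) yields the
group element. Garay and van Straten later derived a local version from a
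functional calculus, a fixed point theorem and a product theorem
\cite[Theorem~8.3]{GS2}, the first part being carried out in each application
\cite{GS3}.

We keep the algorithm. For the natural action, we replace the three parts by
one inequality and one induction. The new error is written as an operator
applied to the old error, rather than to $a$. Step $n$ then multiplies the
error by at most $2\nu_n$, where $\nu_n$ measures the $n$-th correction. The
hypotheses of the theorem are two bounds for this same number, one useful for
the first steps and the other for all later steps. Together they bound the
$n$-th error by $s^{n/2}$, for every small scale $s$. This decay beats the
trivial bound $2^n$ for a product of $n$ exponentials, so no theorem on
infinite products is needed.

The ingredients are classical. The estimate for the powers of an operator goes
back to Ovsyannikov \cite{Ovsyannikov}. Dyadic losses of domain, and
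remainders written in terms of the correction and the old error, are usual in
Hamiltonian KAM theory \cite{P1}. That a geometric rate of convergence can
suffice is known from R\"ussmann and P\"oschel \cite{Russmann,P2}. No result
of these papers is assumed.

In \S1 we recall the definitions and prove the inequality. We also spell out
the rules for actions other than the natural one, which \cite{G1} leaves
implicit.

In \S2 we prove the $M$-determination theorem, first for the natural action
and then, with a small change in the induction, for the others.

In \S3 we turn to the generalisation to transversals stated in
\cite[\S4.2]{G1}. We show by an example that it is false as stated, and we
prove a corrected version by the same induction.

\section{Scaled vector spaces}

\subsection{Definitions}

We follow \cite{G1}. The scalars are real or complex. A \emph{scaled vector
space} is a topological vector space $E$ which is the union and the direct
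limit of Banach spaces $(E_s,|\cdot|_s)$, $0<s<S$, with $E_t\subset E_s$ and
$|x|_s\le|x|_t$ for $s<t$. Its points are closed, so it is Hausdorff. Closed
subspaces, and quotients by them, inherit a scale. A vector has \emph{order at
least $p$} if $|x|_s=O(s^p)$ as $s\to0$. These vectors form the subspace
$\Mt^p_E$.

A \emph{morphism} is a linear map which sends each $E_t$ continuously into
some $E_s$. The morphisms of $E$ form an algebra $\Lt(E)$. A sequence in
$\Lt(E)$ \emph{converges} if, for each $t$, it converges in operator norm from
$E_t$ to some $E_s$. A subset of $\Lt(E)$ is \emph{closed} if it contains the
limits of its convergent sequences.

For a linear map $w$ between scaled spaces, $N^k_t(w)\in[0,\infty]$ is the
least constant such that
\[
 |wx|_{r-\s}\le N^k_t(w)\,\s^{-k}|x|_r\qquad(0<\s<r\le t,\ x\in E_r).
\]
It is nondecreasing in $t$. The map is \emph{$k$-bounded} if $N^k_t(w)$ is
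finite for some $t$, and \emph{bounded} if it is $k$-bounded for some $k$. The
$k$-bounded morphisms from $E$ to $E'$ form a space $\Bt^k(E,E')$, scaled by
the norms $N^k_t$. We write $\Bt^1(E)$ for $\Bt^1(E,E)$.

\subsection{Powers of a $1$-bounded morphism}

\begin{lemma}
Let $u\in\Bt^1(E)$, $0<\s<t$ and $\nu\ge 3N^1_t(u)/\s$. Then
\begin{equation}\label{powers}
 \s^{-p}N^p_t(u^p)\le p!\,\nu^p\qquad(p\ge1).
\end{equation}
If moreover $\nu\le1/2$, then for all scalars $|c_p|\le1$ and all $x\in E_t$,
\begin{equation}\label{basic}
 \Big|\sum_{p\ge1}c_p\,\frac{u^px}{p!}\Big|_{t-\s}\le2\nu\,|x|_t .
\end{equation}
\end{lemma}

\begin{proof}
Sharing the loss of scale equally among the $p$ factors gives
$N^p_t(u^p)\le p^pN^1_t(u)^p$. Since $p^p/p!\le e^p\le3^p$, we obtain
\eqref{powers}. The $p$-th term in \eqref{basic} therefore has norm at most
$\nu^p|x|_t$.
\end{proof}

\subsection{Actions}\label{actions}

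Let $\alg$ be a vector subspace of $\Bt^1(E)$, and let $G$ be a closed
subgroup of $\Lt(E)$ containing $e^u=\sum u^p/p!$ for all $u\in\alg$. As
operators, they act on $E$. This is the \emph{natural action}.

Other actions are allowed in \cite{G1}, but their rules are not listed. We
take an \emph{action} to be a linear action of $G$ on $E$ together with a
bilinear map $\alg\times E\to E$, whose iterates are written $u^p\cdot x$,
such that:
\begin{enumerate}[{\rm ({A}1)}]
\item $e^u\cdot x=\sum_{p\ge0}u^p\cdot x/p!$;
\item if $g_n\to g$ in $G$, then $g_n\cdot x\to g\cdot x$;
\item if $u\in\Mt^2_\alg$ and $x\in\Mt^p_E$, then $u\cdot x\in\Mt^{p+1}_E$.
\end{enumerate}
These rules express operations performed in \cite{G1}: expanding the
exponential (\S3.4 there), passing to the limit (\S3.3), and deducing the
order of a vector from that of the operators which produce it (\S2.4). The
action is \emph{scaled at $a\in E$} if there is a constant $C$ such that, for
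small $t$,
\begin{equation}\label{scaled}
 |u^p\cdot a|_{t-\s}\le C\s^{-p}N^p_t(u^p)\qquad(u\in\alg,\ p\ge1,\ 0<\s<t).
\end{equation}
The natural action is scaled at every point and obeys the three rules. For
(A3), use $|ux|_s\le s^{-1}N^1_{2s}(u)|x|_{2s}$.

\section{The $M$-determination theorem}

\subsection{Statement of the theorem}

\begin{theorem}[Garay]\label{main}
Let $E$ be a scaled vector space, $a\in E$, and $M$ a closed subspace of $E$.
Let $\alg$ be a vector subspace of $\Bt^1(E)$, and $G$ a closed subgroup of
$\Lt(E)$ which contains $\exp(\alg)$ and acts on $a+M$. Assume that
\begin{enumerate}[{\rm i)}]
\item the action is scaled at $a$;
\item the map $\alg\to M$, $u\mapsto u\cdot a$, has a bounded right inverse
$j$;
\item $\alg=\Mt^2_\alg$.
\end{enumerate}
Then $G\cdot a=a+M$.
\end{theorem}

Explicitly, ii) provides an integer $k\ge0$ and a constant $K$ such that, for
$b\in M$, $t$ small and $0<\s<t$,
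\[
 j(b)\cdot a=b,\qquad N^1_{t-\s}(j(b))\le K\s^{-k}|b|_t .
\]
Hypothesis iii) says that $N^1_t(u)=O(t^2)$ for each $u\in\alg$, with no
uniformity in $u$.

\subsection{Principle of the proof}

Fix $b\in M$. Kolmogorov's algorithm starts from $g_0=\Id$ and puts
\[
 b_n=g_n\cdot(a+b)-a\in M,\qquad u_n=j(b_n),\qquad g_{n+1}=e^{-u_n}g_n .
\]
It suffices to show that $b_n\to0$ and that $(g_n)$ converges. The limit then
belongs to $G$ and sends $a+b$ to $a$.

We have $b_{n+1}=(e^{-u_n}\cdot a-a)+e^{-u_n}\cdot b_n$. Expand both
exponentials and replace $u_n\cdot a$ by $b_n$. This gives
\begin{equation}\label{identity}
 b_{n+1}=\sum_{p\ge1}(-1)^p\,\frac{p}{p+1}\,\frac{u_n^p\cdot b_n}{p!}.
\end{equation}
The point $a$ has disappeared, and the series has the form \eqref{basic}.

\subsection{Proof for the natural action}\label{natural}

After multiplying all the norms of $E$ by a constant, we may assume that
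$|b|_t\le1$ for small $t$. For $s>0$ put
\[
 s_n=(1+2^{-n})s,\qquad \s_n=2^{-n-2}s,\qquad
 \nu_n=3N^1_{s_n-\s_n}(u_n)/\s_n ,
\]
so that $s_{n+1}=s_n-2\s_n$. Let $n_0=12(k+1)$. For all sufficiently small $s$
we have
\begin{align}
 \nu_n&\le\sqrt s/2 &&(n<n_0),\label{early}\\
 \nu_n&\le s^{-n/6}\,|b_n|_{s_n} &&(n\ge n_0).\label{late}
\end{align}
Indeed, iii) gives $\nu_n=O(s)$ for each fixed $n$, whence \eqref{early}. By
ii),
\[
 \nu_n\le 3K\,2^{(n+2)(k+1)}\cdot s^{-k-1}\cdot|b_n|_{s_n}.
\]
If $s$ is small, each of the first two factors is at most $s^{-n/12}$ for all
$n\ge n_0$, whence \eqref{late}.

We now prove by induction that
\begin{equation}\label{decay}
 |b_n|_{s_n}\le s^{n/2}.
\end{equation}
This holds for $n=0$. If it holds for $n$, then $\nu_n\le\sqrt s/2$, either by
\eqref{early} or because \eqref{late} gives $\nu_n\le s^{n/3}$. Applying
\eqref{basic} to \eqref{identity}, we get
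\[
 |b_{n+1}|_{s_{n+1}}\le2\nu_n|b_n|_{s_n}\le s^{(n+1)/2}.
\]
Thus $b_n\to0$ in $E_s$, all the $\nu_n$ are at most $1/2$, and
$\nu_n\le s^{n/3}$ for $n\ge n_0$.

Finally, apply \eqref{basic} to $e^{-u_n}-\Id$. It shows that $e^{-u_n}$ has
norm at most $2$ from $E_{s_n}$ to $E_{s_{n+1}}$, and then that
\begin{equation}\label{telescope}
 |(g_{n+1}-g_n)x|_s\le2\nu_n|g_nx|_{s_n}\le2^{n+1}\nu_n|x|_{2s}.
\end{equation}
The series $\sum2^n\nu_n$ converges when $s<1/8$. Hence $(g_n)$ converges in
operator norm from $E_{2s}$ to $E_s$. The $g_n$ do not depend on $s$, and $s$
is arbitrarily small, so $(g_n)$ converges in $\Lt(E)$. \qed

\begin{remark}
It is enough that $G$ be closed among the invertible morphisms. Indeed, let
each $e^{u_i}$ use a length $\s_i$ of the interval $[s/2,s]$. Then
$g_{n+1}^{-1}-g_n^{-1}=g_n^{-1}(e^{u_n}-\Id)$ also has norm at most
$2^{n+1}\nu_n$, from $E_s$ to $E_{s/2}$. So the inverses converge too.
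\end{remark}

\subsection{Proof for the other actions}\label{other}

Only the proof of \eqref{decay} changes, and it is needed only for
$n\ge n_0$. Since $u_n^p\cdot b_n=u_n^{p+1}\cdot a$, the inequalities
\eqref{scaled} and \eqref{powers} bound the $p$-th term of \eqref{identity} by
$Cp\,\nu_n^{p+1}$ in $E_{s_{n+1}}$.

It follows that $b_n$ has order at least $n$. Indeed, if this is true for $n$,
the terms with $p\le n$ have order at least $n+1$ by (A3), and the others add
up to $O(s^{n+2})$ because $\nu_n=O(s)$. So \eqref{decay} holds for $n=n_0$
when $s$ is small. If it holds for some $n\ge n_0$, then $\nu_n\le s^{n/3}$ by
\eqref{late}, and
\[
 |b_{n+1}|_{s_{n+1}}\le C\sum_{p\ge1}p\,\nu_n^{p+1}\le4Cs^{2n/3}
 \le s^{(n+1)/2}.
\]
We conclude by \eqref{telescope} and (A2). \qed

\section{Transversals}

\subsection{Statement of the transversality theorem}

Keep $E,a,M,\alg,G$ and hypotheses i) and iii) of Theorem~\ref{main}. Let
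$F\subset M$ be a closed subspace, and write $\bar b$ for the class of $b$ in
$M/F$. In place of ii), assume the following for small $t$ and $0<\s<t$.
\begin{enumerate}[{\rm a)}]
\item For $\alpha\in F$, $u\in\alg$ and $p\ge1$,
\[
 |u^p\cdot\alpha|_{t-\s}\le C\s^{-p}N^p_t(u^p)\,|\alpha|_t .
\]
\item For $\alpha\in F$, the map $\alg\to M/F$,
$u\mapsto\overline{u\cdot(a+\alpha)}$, has a right inverse $j(\alpha)$, and
there are integers $k',l\ge0$ and a constant $K'$ such that
\[
 N^{k'}_{t-\s}(j(\alpha))\le K'\s^{-l}(1+|\alpha|_t).
\]
\end{enumerate}
Together with $F=\Mt^2_F$, these are the hypotheses of \cite[\S4.2]{G1}. The
word ``inverse'' there means right inverse, as in its proof and its
applications. The conclusion stated there is that $F$ is a \emph{transversal},
that is, $G\cdot(a+F)=a+M$. The proof relies on the orders of the corrections
doubling at each step, which the hypotheses do not ensure (see
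\S\ref{example}). What is true is that the only obstruction has finite order.
Put $k=k'+l$ and $n_0=12(k+1)$.

\begin{theorem}\label{transversal}
A point of $a+M$ belongs to $G\cdot(a+F)$ if and only if its orbit meets
$a+F+\Mt^{n_0}_M$.
\end{theorem}

\begin{corollary}
The space $F$ is a transversal if $\alg\cdot F\subset F$, or if none of the
maps $M\to M$, $b\mapsto(j(\alpha)\bar b)\cdot(a+\alpha)$, lowers the order.
\end{corollary}

\subsection{Proof of Theorem~\ref{transversal} and of its corollary}

Given $\alpha_n\in F$ and $b_n\in M$, put
\[
 u_n=j(\alpha_n)\bar b_n,\qquad
 \beta_n=b_n-u_n\cdot(a+\alpha_n)\in F,\qquad
 \alpha_{n+1}=\alpha_n+\beta_n .
\]
Then $e^{-u_n}\cdot(a+\alpha_n+b_n)=a+\alpha_{n+1}+b_{n+1}$, where
\begin{equation}\label{identityF}
 b_{n+1}=\sum_{p\ge1}\frac{(-1)^pp}{(p+1)!}\,u_n^{p+1}\cdot(a+\alpha_n)
 +\sum_{p\ge1}\frac{(-1)^p}{p!}\,u_n^p\cdot\beta_n .
\end{equation}

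The condition of the theorem is clearly necessary. For the converse, start
this iteration at the index $n_0$, from a point $x=a+\alpha_{n_0}+b_{n_0}$
with $b_{n_0}$ of order at least $n_0$. Define $s_n,\s_n,\nu_n$ as in
\S\ref{natural}. Choose $R$ such that $|\alpha_{n_0}|_t\le R-1$ for small $t$.
We claim that, for all small $s$ and all $n\ge n_0$,
\[
 |b_n|_{s_n}\le s^{n/2},\qquad|\alpha_n|_{s_n}\le R-2^{-n}.
\]
This holds for $n=n_0$; assume it for $n$. The constants implied below are
independent of $n$ and $s$. Using b) with the loss $\s_n/2$ twice, we get
$\nu_n=O(\s_n^{-k-1}|b_n|_{s_n})$. Hence $\nu_n\le s^{n/3}$, as in
\S\ref{natural}. By \eqref{scaled} and a), the vector $\beta_n$ has norm
$O(s^{n/3})$ at the scale $s_{n+1}+\s_n/2$. By \eqref{scaled}, a) and
\eqref{powers}, both sums in \eqref{identityF} then have norm $O(s^{2n/3})$ at
the scale $s_{n+1}$. For small $s$, these two bounds are at most $2^{-n-1}$
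and $s^{(n+1)/2}$ respectively. This proves the claim.

As in \eqref{telescope}, the products $e^{-u_n}\cdots e^{-u_{n_0}}$ converge
to some $g\in G$. Since $b_n\to0$ and $F$ is closed, $g\cdot x\in a+F$. The
theorem is proved.

For the corollary, recall that $u_n\cdot(a+\alpha_n)=b_n-\beta_n$. As in
\S\ref{other}, up to a tail of arbitrarily high order, \eqref{identityF} is a
finite linear combination of the vectors $u_n^p\cdot b_n$ and
$u_n^p\cdot\beta_n$ with $p\ge1$. Suppose that $b_n$ has order at least $q$.
By (A3), the vectors of the first kind have order at least $q+1$. Under the
second hypothesis of the corollary, so do those of the second kind. Under the
first hypothesis, the latter lie in $F$, and we move them into $\alpha_{n+1}$.
In both cases the order $n_0$ is reached after finitely many steps. \qed

\begin{remark}
The proof of Theorem~\ref{transversal} does not use (A3). Taking $F=0$, we see
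that under the hypotheses of Theorem~\ref{main}, an action obeying only (A1)
and (A2) still has $a+\Mt_M^{n_0}$ in the orbit of $a$. We do not know whether
such an action must be transitive on $a+M$.
\end{remark}

\subsection{A counterexample}\label{example}

The following example uses the natural action and real scalars. For $0<t<1$,
let $X_t$ be the space of sequences $\xi=(\xi_n)_{n\ge1}$ such that
$|\xi|_t=\sum|\xi_n|e^{nt}$ is finite, and let $X=\bigcup X_t$. The inclusions
are compact, so the direct limit is a topological vector space, as for germs
of holomorphic functions. Let $\langle\cdot,\cdot\rangle$ be the scalar
product of $\ell^2$, and let $\omega=(1/n)_{n\ge1}$, which lies in $\ell^2$
but not in $X$. Put
\begin{gather*}
 E=\RM\times X\times\RM,\qquad|(c,\xi,y)|_t=|c|+t^2|\xi|_t+t^4|y|,\\
 a=(1,0,0),\qquad M=\{c=0\},\qquad F=\{c=y=0\}.
\end{gather*}
Let $\alg$ consist of the operators
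\[
 u_h(c,\xi,y)=\big(0,\;ch,\;2\langle\xi-c\omega,h\rangle\big),\qquad h\in X .
\]
We have $|u_hx|_t\le3t^2|h|_t|x|_t$, and so $N^1_t(u_h)\le3t^3|h|_t$. Thus
$\alg=\Mt^2_\alg$, and clearly $F=\Mt^2_F$. Conditions i) and a) hold with
$C=1$. The $u_h$ commute and $u_h^3=0$, so $G=\exp(\alg)$ is a group. It acts
on $a+M$ by
\[
 e^{u_h}(1,\xi,y)=
 \big(1,\;\xi+h,\;y+2\langle\xi-\omega,h\rangle+\langle h,h\rangle\big).
\]
It is closed: if a sequence $e^{u_{h_n}}$ converges, evaluation at $a$ shows
that $h_n$ converges in some $X_t$ to some $h$, and the limit is $e^{u_h}$.

We check b). Given $\alpha=(0,\xi,0)$, let $n$ be the first index such that
$|\xi_n|\le1/(2n)$. Let $h$ be the sequence whose only nonzero entry is the
$n$-th, equal to $1/(2\xi_n-2/n)$. Then $u_h(a+\alpha)=(0,h,1)$, so
$j(\alpha)\colon y\mapsto y\,u_h$ is a right inverse on $M/F=\RM$. The
quotient norm is $t^4|y|$, and therefore $N^1_t(j(\alpha))\le3|h|_t$. Now
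$|h|_t\le ne^{nt}$. If $n=1$, this is at most $3$. If $n\ge2$, the choice of
$n$ gives $|\xi|_t\ge e^{(n-1)t}/(2n)$, whence
\[
 |h|_{t-\s}\le2e\,n^2e^{-n\s}|\xi|_t\le3\s^{-2}|\xi|_t\le3\s^{-4}|\alpha|_t .
\]
So b) holds with $k'=1$ and $l=4$.

All the hypotheses of \cite[\S4.2]{G1} are satisfied. However, the function
\[
 y-\langle\xi-\omega,\xi-\omega\rangle
\]
on $a+M$ is invariant under $G$. It is negative on $a+F$, and it equals
$2-\pi^2/6>0$ at $(1,0,2)$. Hence $F$ is not a transversal.

\end{document}
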